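\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\a{\mathbf{a}}
\def\HH{\mathsf{H}}
\def\O{\mathcal{O}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\Y{\mathcal{Y}}
\def\wt{\widetilde}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title[Generic Newton polygons]{Generic Newton polygons for Galois coverings of the projective line}
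\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any finite group of order prime to $p$. We show that on every component of the Hurwitz space of $G$-coverings of the projective line in characteristic $p$, the generic Newton polygon differs from the $\mu$-ordinary one in a number of slopes bounded in terms of $G$ alone. When $p$ is odd and each conjugacy class occurs often enough as inertia, the two polygons are equal.

This extends Blache's theorem on abelian coverings. We also show that, unlike in the abelian case, equality can fail on infinitely many components.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite group $G$ of order prime to $p$, and put $k=\overline{\F}_p$. An action of $G$ on a curve constrains its Newton polygon, and often prevents the curve from being ordinary. We ask whether the polygon of a generic $G$-covering of the projective line is as low as these constraints allow.

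A \emph{monodromy datum} $\gamma=(G,N,\a)$ is a tuple $\a=(a_1,\ldots,a_N)$ of non-trivial elements which generate $G$ and have product $1$. Once compatible primitive roots of unity $\zeta_e$ are fixed, it defines an irreducible component $\HH(\gamma)$ of the Hurwitz space of connected $G$-coverings of $\P^1$ over $k$. Every component arises in this way, and braid moves on $\a$ only renumber the branch points. These facts carry over from characteristic zero, because the stack of admissible $G$-coverings is smooth and proper over $\Z[1/|G|]$ \cite{acv}.

The Jacobians of the curves in $\HH(\gamma)$ lie on a connected component of the moduli space of PEL type attached to $\Q[G]$. The \emph{$\mu$-ordinary polygon} of $\gamma$ is the generic Newton polygon of that component \cite{wed,moo}. Our first result requires no assumption on $p$ or $\gamma$.

\begin{theorem}\label{main1}
There is a constant $c(G)=O(|G|^7\log|G|)$, independent of $p$ and $\gamma$, with the following property. The Newton polygon of the generic curve in $\HH(\gamma)$ and the $\mu$-ordinary polygon have the same slopes, counted with multiplicity, with at most $c(G)$ exceptions. If $G$ is abelian, one can take $c(G)=0$.
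\end{theorem}

The second result removes the error term.

\begin{theorem}\label{main2}
There is a constant $N_0(G)$, independent of $p$, with the following property. If $p$ is odd and every non-trivial conjugacy class of $G$ contains at least $N_0(G)$ of the $a_i$, then the generic curve in $\HH(\gamma)$ is $\mu$-ordinary.
\end{theorem}

The proportion of monodromy data satisfying this hypothesis tends to $1$ as $N$ grows. Some hypothesis is needed: it is not enough that $N$ be large, nor even that the frequent classes generate $G$.

\begin{theorem}\label{main3}
\begin{itemize}
\item[(i)] For every odd $p$ there is a group $G$ for which infinitely many components $\HH(\gamma)$ contain no $\mu$-ordinary curve.
\item[(ii)] For $p=3$, there are a group $G$ and a generating set $S=S^{-1}$ such that this happens for data in which every element of $S$ occurs arbitrarily often.
\end{itemize}
\end{theorem}

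The abelian case of Theorem \ref{main1} is the main theorem of Blache \cite[Theorem 1.1]{bla}. It was preceded by results for large $p$: that of Bouw on the $p$-rank \cite[Theorem 6.1]{bouw}, and that of Lin, Mantovan and Singhal for $N\leq5$ \cite[Theorem 1.1]{lms}. We use none of these, and the abelian case is recovered in Corollary \ref{orth}. The contrast between abelian and non-abelian groups is known for \'etale coverings of the generic curve of genus at least two: the abelian ones are ordinary \cite{nak}, whereas Raynaud found non-ordinary Galois coverings of order prime to $p$ \cite{ray2}. Theorem \ref{main2} is similar in spirit to the big monodromy conjecture of Landesman, Litt and Sawin for many branch points \cite{lls}. We do not know whether it holds for $p=2$ and $G$ non-abelian.

The character sums of \cite{bla} are not available for non-abelian groups, so we work with de Rham cohomology. Section \ref{sec2} reduces the problem to the relative position of the Hodge filtration and the canonical filtration of \cite{oort}. In Section \ref{sec3} we differentiate with respect to the branch points. A large failure of transversality produces a subbundle which descends under Frobenius many times, and its degree is then too negative. The use of isomonodromic deformations to control subbundles, and of the derivative of the period map as a pairing on differentials, comes from characteristic zero \cite{bhh,ll,lls}. In Section \ref{sec4} we remove the remaining defect by letting pairs of branch points with inverse inertia collide. Section \ref{sec5} contains the examples.

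\section{A lower bound for the Newton polygon, and a criterion for equality}\label{sec2}

In this section $\pi:Y\to\P^1$ is a geometrically connected $G$-covering over a field $K\supset k$, and $\omega$ is its canonical sheaf. Throughout the paper, $\rho$ is a non-trivial irreducible representation of $G$ over $k$, and $r=\dim\rho$. Its \emph{orbit} is the set of its Frobenius twists $\rho^{(p^t)}$.

\subsection{Canonical subspaces}

We set
\[
H_\rho=(H^1_{\rm dR}(Y)\otimes\rho)^G,\qquad F_\rho=(H^0(Y,\omega)\otimes\rho)^G,\qquad \sigma(\rho)=\dim H_\rho/F_\rho .
\]
Frobenius and Verschiebung are linear maps $\Phi:H_\rho^{(p)}\to H_{\rho^{(p)}}$ and $V:H_{\rho^{(p)}}\to H_\rho^{(p)}$. They satisfy $\ker\Phi=\im V=F_\rho^{(p)}$ and $\im\Phi=\ker V$, and we denote the latter space by $C$. On regular differentials, $V$ is the Cartier operator.

For $W\subset H_\rho$ we abbreviate $\Phi(W^{(p)})$ and $V^{-1}(W^{(p)})$ to $\Phi W$ and $V^{-1}W$. The cup product makes $H_{\rho^\vee}$ dual to $H_\rho$, with $F_\rho^\perp=F_{\rho^\vee}$ and $(\Phi W)^\perp=V^{-1}(W^\perp)$.

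\begin{definition}
The \emph{canonical} subspaces are those obtained from the spaces $0$ and $H_\rho$ by repeatedly applying $\Phi$ and $V^{-1}$. For any $W\subset H_\rho$ we put $Z(W)=W\cap F_\rho$. We call $W$ \emph{defective} if $Z(W)$ and $Z(W^\perp)$ are both non-zero.
\end{definition}

Every canonical subspace, including $0=\Phi0$ and $H=V^{-1}H$, has the form $\Phi W_1$ or $V^{-1}W_1$ with $W_1$ canonical. The next lemma is standard \cite{oort}.

\begin{lemma}\label{chain}
The canonical subspaces of $H_\rho$ form a chain. If $W\subset W'$ are consecutive, then $W'\cap F_\rho\subset W$ or $W'\subset W+F_\rho$.
\end{lemma}

\begin{proof}
The first assertion follows by induction from $\Phi W\subset C\subset V^{-1}W'$. A step $W\subset W'$ gives a step of the chain in $H_{\rho^{(p)}}$ through $\Phi$ if $W'\not\subset W+F_\rho$, and one through $V^{-1}$ if $W'\cap F_\rho\not\subset W$. At least one of these conditions holds. The number of steps is periodic along the orbit, so exactly one holds.
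\end{proof}

\begin{definition}
Refine this chain to a complete flag $(W_n)$. The \emph{word} of $\rho$ has $n$-th letter $1$ if $Z(W_n)\neq Z(W_{n-1})$, and $0$ otherwise. Its \emph{core} is what remains after deleting the initial zeros and the final ones.
\end{definition}

\begin{remark}\label{core}
By the lemma, the word does not depend on the flag. It contains $\sigma(\rho)$ zeros. Cut it after $n$ letters: then $\dim Z(W_n)$ is the number of ones to the left of the cut, and $\dim Z(W_n^\perp)$ is the number of zeros to the right. So $W_n$ is defective exactly when the cut is interior to the core.

A cut between two different letters comes from a canonical subspace. Looking at the first and last occurrences of $10$, we get the following: if $Z(W)$ and $Z(W^\perp)$ have dimension at most $c$ for every defective canonical $W$, then the core has length at most $2c$.
\end{remark}

\subsection{Newton polygons}

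Assume $K$ algebraically closed. Let $\ell$ be the length of the orbit of $\rho$, and let $M_\rho$ be the part of crystalline cohomology which lifts $H_\rho$. We write $\NP_\rho$ for the Newton polygon of $\Phi^\ell$ on $M_\rho$, with slopes divided by $\ell$. The slopes of $Y$ are those of the $\NP_\rho$, each repeated $\dim\rho$ times. As in \cite{bla,moo}, define a polygon by
\[
\Pi_\rho(n)=\frac1\ell\sum_{t=0}^{\ell-1}\max\{0,n-\sigma(\rho^{(p^t)})\},\qquad 0\leq n\leq\dim H_\rho .
\]

\begin{proposition}\label{touch}
We have $\NP_\rho\geq\Pi_\rho$. Equality holds at $n$ if, for every representation in the orbit of $\rho$, the cut after $n$ letters is not interior to the core.
\end{proposition}

\begin{proof}
The number $\NP_\rho(n)$ is the least slope of $\bigwedge^n\Phi$. On $M_\rho$, the map $\Phi$ has $\sigma=\sigma(\rho)$ elementary divisors equal to $1$, and the others equal $p$. So $\Phi_n=p^{-\max\{0,n-\sigma\}}\bigwedge^n\Phi$ is integral, which gives the inequality.

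Let $W\subset H_\rho$ have dimension $n$ and be comparable with every canonical subspace. By hypothesis it is not defective. If $W\cap F_\rho=0$, then $\Phi_n$ modulo $p$ maps the line $\bigwedge^nW$ onto $\bigwedge^n\Phi W$. Otherwise $W+F_\rho=H_\rho$, and $W$ has a basis $x_1,\ldots,x_\sigma,Vy_1,\ldots,Vy_{n-\sigma}$. Since $\Phi V=p$, the wedge of this basis is sent to $\Phi x_1\wedge\cdots\wedge\Phi x_\sigma\wedge y_1\wedge\cdots\wedge y_{n-\sigma}$, which generates $\bigwedge^nV^{-1}W$.

In both cases the new subspace is comparable with every canonical subspace, so we can iterate. Thus $\Phi_n$ is not nilpotent modulo $p$, and it has a slope zero.
\end{proof}

The inequality also holds for deformations of the Jacobian with its $G$-action. By Grothendieck's specialization theorem, the $\rho$-part $\NP_\rho^\mu$ of the $\mu$-ordinary polygon therefore satisfies
\begin{equation}\label{sandwich}
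\Pi_\rho\leq\NP^\mu_\rho\leq\NP_\rho .
\end{equation}
The first inequality can be strict when $\rho$ is symplectic, because of a parity invariant. The following criterion takes this into account.

\begin{proposition}\label{crit}
Let $p$ be odd. The curve $Y$ is $\mu$-ordinary if it satisfies
\begin{itemize}
\item[(O)] $\NP_\rho=\Pi_\rho$ for every non-symplectic $\rho$, and $\NP_\rho$ has at most two slopes outside $\{0,1\}$ for every symplectic $\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{sandwich}, we need only consider a symplectic $\rho$ with exactly two such slopes. Along its orbit, the spaces $H$ carry non-degenerate symmetric forms for which $C$ and $F$ are Lagrangian. We have $\dim(C\cap F)\leq1$, with equality on a non-empty subset $\Sigma$ of the orbit. The parity of $\dim(C\cap F)$ is constant in families \cite{mum}. So the generic deformation also has exactly two slopes outside $\{0,1\}$, and it has the same set $\Sigma$.

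It remains to see that $\Sigma$ determines these two slopes. The corresponding summand of each $M_{\rho^{(p^t)}}$ is a non-degenerate quadratic module of rank two, hence the sum of two isotropic lines. Being a similitude of multiplier $p$, Frobenius maps these lines to the next pair. It is bijective on one line and has valuation one on the other. The line on which it is bijective goes to the next line on which it is not bijective exactly when the next representation lies in $\Sigma$. This determines the slopes.
\end{proof}

\section{The defect of the generic covering}\label{sec3}

We now take for $K$ a separable closure of $k(t_1,\ldots,t_N)$, and for $Y$ the generic covering in $\HH(\gamma)$, branched at the points $x=t_i$. It is defined over $K$ because the Hurwitz stack is \'etale over the configuration space. Our aim is to bound the lengths of its cores.

\subsection{Moving the branch points}

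The derivations $\partial_x$ and $D_i=\partial/\partial t_i$ extend uniquely to $L=K(Y)$, and they commute with $G$. Put $D_0=\partial_x+\sum_{i\geq1}D_i$. Above $t_i$, the covering is \'etale locally given by $z^e=x-t_i$. Hence $D_0$ preserves $\O_Y$. For $i\geq1$, the derivation $D_i$ preserves $\O_Y$ away from $\pi^{-1}(t_i)$, while $D_i+\partial_x$ and $(x-t_i)D_i$ preserve it near this fibre.

The space $E=E_\rho=(L\otimes\rho)^G$ has dimension $r$ over $K(x)$, and it is dual to $E_{\rho^\vee}$ under the natural pairing $(f,f')$. We embed $F_\rho$ in $E$ by $f\,dx\mapsto f$. The letter $U$ will denote a $K(x)$-subspace of $E$. By Galois descent, $U$ corresponds to a $G$-stable subbundle $\U\subset\O_Y\otimes\rho$.

For $0\leq i\leq N$, the derivation $D_i$ induces a $K(x)$-linear map $\theta_i:U\to E/U$. Let $j$ be its rank, $U'$ its kernel and $U''/U$ its image. We call $U',U''$ a pair of \emph{neighbours of $U$ at distance $j$}.

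We say that $U$ is \emph{horizontal} if all the $\theta_i$ vanish. In that case the reduced echelon basis of $LU\subset L\otimes\rho$ is killed by every derivation, so it has entries in $L^p$. Thus $U$ is horizontal if and only if $\U=\Fr^*\U_1$, where $\Fr$ is the absolute Frobenius, $U_1\subset E_{\rho_1}$ and $\rho_1^{(p)}=\rho$. We then write $U=\Fr^*U_1$. The space $H^1_{\rm dR}(Y,\U)^G$ carries the Gauss--Manin operators $\nabla_1,\ldots,\nabla_N$, compatibly with its map to $H_\rho$.

\begin{lemma}\label{GM}
Let $U$ be horizontal and $s=f\,dx\in H^0(\U\otimes\omega)^G$.
\begin{itemize}
\item[(i)] The form $(D_0f)dx$ is regular, with class $\sum\nabla_is$. If $f$ is regular above $t_i$, then $(D_if)dx$ is regular, with class $\nabla_is$.
\item[(ii)] If $f'dx\in H^0(\U^\vee\otimes\omega)^G$ is orthogonal to the images of all the $\nabla_is$ in $H^1(\U)$, then $(f,f')=0$.
\end{itemize}
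\end{lemma}

\begin{proof}
The connection is computed with local regular lifts of vector fields \cite[\S3]{katz}. Since $D_0$ is a global lift, the first assertion follows. The class $\nabla_is$ is represented by the form $(D_if)dx$ away from $\pi^{-1}(t_i)$, the form $(D_if+\partial_xf)dx$ near it, and the section $f$ on the overlap. If $f$ is regular above $t_i$, this cocycle is cohomologous to $(D_if)dx$. This proves (i).

The same cocycle shows that the pairing in (ii) equals $\pm|G|\,{\rm Res}_{t_i}(f,f')dx$. Now $(f,f')dx^2$ is a regular invariant quadratic differential on $Y$. So the function $(f,f')\in K(x)$ vanishes at infinity, and its only poles are simple poles at the $t_i$. If its residues vanish, it is zero.
\end{proof}

The maps $\Phi$ and $V$ are horizontal \cite[\S7]{katz}, and any subspace of the form $W^{(p)}$ is stable under the canonical connection. Hence canonical subspaces are stable under the $\nabla_i$. Applying (ii) with $U=E$, we get the following.

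\begin{corollary}\label{orth}
If $W$ is canonical, then $(f,f')=0$ for all $f\in Z(W)$ and $f'\in Z(W^\perp)$. In particular, if $r=1$ then no canonical subspace is defective, and $\NP_\rho=\Pi_\rho$.
\end{corollary}

In the rest of this section we assume $r\geq2$.

\subsection{Subbundles and exact differentials}

We shall use the following elementary construction twice. If $h$ is an integer-valued function on the subspaces of $E$, with $h(0)=0$, put
\[
\hat h(U)=h(U)-\frac{\dim U}{r}h(E).
\]
Consider a finite family of such functions, bounded above, on spaces of dimension $r$. Its \emph{envelope} is the least concave function $\Theta$ on $[0,r]$ such that $\hat h(U)\leq\Theta(\dim U)$ for all $h$ and $U$. Choose an integer $0<u<r$ which maximizes $\Lambda=2\Theta(u)-\Theta(u-1)-\Theta(u+1)$. Since $\Theta(0)=\Theta(r)=0$, we have
\begin{equation}\label{env1}
0\leq\Theta\leq r^2\Lambda/8 .
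\end{equation}
If $\Lambda>0$, then $\Theta$ has a vertex at $u$, so $\Theta(u)=\hat h(U)$ for some member $h$ of the family and some $U$ of dimension $u$. Finally, let $U',U,U''$ have dimensions $u-j,u,u+j$. By concavity,
\begin{equation}\label{env2}
\hat h(U)\geq\Theta(u)-A\quad\Longrightarrow\quad 2h(U)-h(U')-h(U'')\geq j\Lambda-2A .
\end{equation}

For a $G$-equivariant bundle $\V$ on $Y$, let $\chi(\V)=\dim H^0(\V)^G-\dim H^1(\V)^G$. The Chevalley--Weil formula reads
\begin{equation}\label{CW}
\chi(\V)=\rk\V+\frac{\deg\V}{|G|}-\sum_{i=1}^N\alpha_i(\V),
\end{equation}
where $\alpha_i(\V)\in[0,\rk\V]$ is an additive function of the representation of inertia on a fibre of $\V$ above $t_i$.

Let $B$ be the bundle of locally exact differentials \cite{ray1}. Over $\overline K$, it is both the cokernel of $\O\to\Fr_*\O$ and the kernel of the Cartier operator $\Fr_*\omega\to\omega$. We set
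\[
\beta(\V)=\chi(B\otimes\V)=\chi(\Fr^*\V)-\chi(\V)=\chi(\Fr^*\V\otimes\omega)-\chi(\V\otimes\omega),
\]
and $\beta(U)=\beta(\U)$. This function is additive in exact sequences, and $\beta(\V^\vee)=-\beta(\V)$ by Serre duality. It does not decrease under an injection of bundles of equal rank. By \eqref{CW}, it increases by $(p-1)\rk\V$ under a twist by $\pi^*\O(1)$.

If $U',U''$ are neighbours of $U$ at distance $j$, then $\theta_i$ gives an injection $\U/\U'\to(\U''/\U)\otimes\pi^*\O(1)$. Pulling it back by $\Fr^n$, we obtain for all $n\geq0$
\begin{equation}\label{betagap}
2\beta(\Fr^{n*}U)-\beta(\Fr^{n*}U')-\beta(\Fr^{n*}U'')\leq(p-1)p^nj .
\end{equation}

Put $\kappa=4r|G|^2$ and $c_0=r^2\kappa/8$. The next lemma is the reason why our bounds do not depend on $N$.

\begin{lemma}\label{negative}
Let $U=\Fr^{n*}U_n$ be a proper non-zero subspace. If $\hat\beta(U)\geq0$, then $(p-1)p^n\leq\kappa$.
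\end{lemma}

\begin{proof}
The subbundle $\U_n$ defines an equivariant map $\varphi$ from $Y$ to a Grassmannian, of Pl\"ucker degree $d=-\deg\U_n$. By irreducibility $\varphi$ is not constant, so $d>0$. Let $G'$ be the normal subgroup of those $g$ with $\varphi\circ g=\varphi$.

The fibres of $\U$ are $G'$-submodules of $\rho$. Their isomorphism class does not depend on the point, so it is invariant under conjugation by $G$. By Clifford's theorem, their multiplicities are those of $\rho|_{G'}$ multiplied by $\dim U/r$. The same applies to $\Fr^*\U$. Hence, when we compute $\hat\beta(U)$ from \eqref{CW}, the branch points with inertia in $G'$ contribute nothing. Each of the others contributes at most $2r$.

If $g\notin G'$, then $\varphi$ and $\varphi\circ g$ are distinct maps of degree $d$ to a projective space. A non-zero $2\times2$ minor of their coordinates vanishes at every fixed point of $g$, so $g$ has at most $2d$ fixed points. Thus at most $2d|G|$ branch points contribute, and
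\[
\hat\beta(U)\leq-\frac{(p-1)p^nd}{|G|}+4rd|G| .\qedhere
\]
\end{proof}

\begin{lemma}\label{betabound}
For every $U$ we have $\hat\beta(U)\leq c_0$.
\end{lemma}

\begin{proof}
The function $\beta$ is bounded above, by \eqref{CW}. Consider its envelope. By \eqref{env1} it suffices to show that $\Lambda\leq\kappa$. Assume $\Lambda>0$, and choose $U$ of dimension $u$ with $\hat\beta(U)=\Theta(u)\geq0$. Since $\deg\U\neq0$, we can write $U=\Fr^{n*}U_n$ with $U_n$ not horizontal. Then $U_n$ has neighbours at a positive distance. From \eqref{env2}, \eqref{betagap} and Lemma \ref{negative} we get $\Lambda\leq(p-1)p^n\leq\kappa$.
\end{proof}

\subsection{A bound for the cores}

To a canonical subspace $W\subset H_\rho$ we attach the functions
\[
h^+_W(U)=\dim_K(Z(W)\cap U),\qquad h_W^-(U)=\dim_K(Z(W^\perp)\cap U^\perp)-\dim_KZ(W^\perp),
\]
and their sum $h_W$. Under duality we have
\begin{equation}\label{dual}
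h^{\mp}_{W^\perp}(U^\perp)=h_W^\pm(U)-h_W^\pm(E),\qquad\beta(U^\perp)=\beta(U)-\beta(E).
\end{equation}
We say that $U$ is \emph{spanned} if it is generated by $Z(W)\cap U$, and \emph{cospanned} if $U^\perp$ is generated by $Z(W^\perp)\cap U^\perp$. By Corollary \ref{orth}, if $U$ is spanned then $h_W^-(U)=0$.

\begin{lemma}\label{hgap}
If $U',U''$ are neighbours of $U$, then
\[
2h^+_W(U)-h_W^+(U')-h_W^+(U'')\leq\dim U,\qquad 2h_W(U)-h_W(U')-h_W(U'')\leq r .
\]
\end{lemma}

\begin{proof}
Suppose that the neighbours come from $D_i$. The elements of $Z(W)\cap U$ are sections of the bundle $\pi_*(\U\otimes\omega)^G$ on $\P^1$, which has rank $\dim U$. Let $Z_0$ consist of those vanishing at $t_i$, or of all of them if $i=0$. It has codimension at most $\dim U$.

By Lemma \ref{GM} (i), we have $D_iZ_0\subset Z(W)\cap U''$. So the restriction of $\theta_i$ to $Z_0$ has rank at most $h_W^+(U'')-h_W^+(U)$, and its kernel has dimension at most $h^+_W(U')$. This is the first inequality.

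The spaces $U''^\perp,U'^\perp$ are neighbours of $U^\perp$. Adding the first inequality for $W^\perp$ and $U^\perp$, we obtain the second.
\end{proof}

\begin{lemma}\label{step}
Let $W_1\subset H_{\rho_1}$ be canonical. Let $W=V^{-1}W_1$ and take the sign $+$, or let $W=\Phi W_1$ and take the sign $-$. If $U=\Fr^*U_1$ is equal to $E$, is spanned, or is cospanned, then
\[
h_W(U)=\beta(U_1)+h^\pm_{W_1}(U_1).
\]
\end{lemma}

\begin{proof}
We have $h_W(E)=\dim F_\rho-\dim H_\rho/W$ and $\beta(E_{\rho_1})=\dim F_\rho-\dim F_{\rho_1}$. In both cases $\dim H_\rho/W=\dim F_{\rho_1}-h^\pm_{W_1}(E_{\rho_1})$. This proves the formula for $U=E$. By \eqref{dual}, it remains to treat the case where $U$ is spanned.

Put $F_U=H^0(\U\otimes\omega)^G$, and define $F_{U_1}$ in the same way. An invariant section of $\U^\vee$ maps $Z(W)\cap U$ to $H^0(\omega)^G=0$, so it is zero. Pulling back by Frobenius, we see that $H^0(\U_1^\vee)^G=0$ too. By Serre duality, $\beta(U_1)=\dim F_U-\dim F_{U_1}$.

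Let $I$ be the image of $H^1_{\rm dR}(\U)^G$ in $H_\rho$. By Lemma \ref{GM} (ii), the images of the classes $\nabla_is$, for $s\in Z(W)\cap U$, generate $H^1(\U)^G$. These classes map into $W$, so $I+W=F_U+W$. Therefore
\[
h_W(U)=h_W^+(U)=\dim F_U-\dim(I+W)/W,
\]
and we have to show that $\dim(I+W)/W=\dim F_{U_1}-h_{W_1}^\pm(U_1)$.

The Cartier isomorphism gives an exact sequence
\[
0\to H^1(\U_1)^{(p)}\to H^1_{\rm dR}(\U)\to H^0(\U_1\otimes\omega)^{(p)}\to0,
\]
compatible with $\Phi$ and $V$. Hence $V(I)=F_{U_1}^{(p)}$, which settles the case $W=V^{-1}W_1$.

Now let $W=\Phi W_1\subset C$. Since $F_{U_1}$ injects in $F_{\rho_1}$, the sequence gives $I\cap C=\Phi I_1$, where $I_1$ is the image of $H^1(\U_1)^G$ in $H_{\rho_1}/F_{\rho_1}$. Thus $\dim(I+W)/W-\dim F_{U_1}$ is the rank of
\[
H^1(\U_1)^G\to H_{\rho_1}/(F_{\rho_1}+W_1).
\]
The dual map $Z(W_1^\perp)\to H^0(\U_1^\vee\otimes\omega)^G$ has kernel $Z(W_1^\perp)\cap U_1^\perp$. So this rank is $-h^-_{W_1}(U_1)$.
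\end{proof}

\begin{proposition}\label{bounded}
There is a constant $c_1=O(|G|^5\log|G|)$, depending only on $G$, such that $\dim Z(W)+\dim Z(W^\perp)\leq c_1$ for every defective canonical $W$. In particular, all cores have length at most $2c_1$.
\end{proposition}

\begin{proof}
Consider the envelope of all the functions $h_W,h_W^+,h_W^-$, where $W$ runs over the canonical subspaces along the orbit of $\rho$. Let $n$ be the least integer with $2^n>\kappa$. We first show that $\Lambda\leq2nc_0+r$. Assume the contrary.

\emph{Claim.} Let $h\in\{h_W,h_W^+,h_W^-\}$ and $\dim U=u$, and suppose that $\hat h(U)\geq\Theta(u)-A$ with $A\leq nc_0$. Then $U=\Fr^*U_1$ is horizontal and, in the notation of Lemma \ref{step},
\begin{equation}\label{descent}
\hat h^\pm_{W_1}(U_1)\geq\Theta(u)-A-\hat\beta(U_1).
\end{equation}

To see this, we apply \eqref{env2} to subspaces $U'\subset U\subset U''$ with $j=1$; its right hand side is then positive. Note that $h_W^+$ is non-decreasing and $h_W^-$ is non-increasing. If $U$ is not spanned, we can choose $U'$ with $h^+_W(U')=h^+_W(U)$. If $U$ is not cospanned, we can choose $U''$ with $h_W^-(U'')=h_W^-(U)$. It follows that $U$ is spanned if $h=h_W^+$, cospanned if $h=h_W^-$, and one or the other if $h=h_W$.

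If $h=h_W^+$, then $h_W^-(U)=0$, so $\hat h_W^-(U)\geq0$. Dually, if $h=h_W^-$ then $\hat h^+_W(U)\geq0$. In all cases we get $\hat h_W(U)\geq\Theta(u)-A$. As $\Lambda-2A>r$, Lemma \ref{hgap} and \eqref{env2} show that $U$ has no neighbours at a positive distance. So $U$ is horizontal, and Lemma \ref{step} gives \eqref{descent}. The claim is proved.

Start from a pair with $\hat h(U)=\Theta(u)$. By Lemma \ref{betabound}, we can apply the claim successively with $A=0,c_0,\ldots,nc_0$. Hence $U_1$ is a pull-back by $\Fr^n$. On the other hand, the left hand side of \eqref{descent} is at most $\Theta(u)$, so the first application gives $\hat\beta(U_1)\geq0$. This contradicts Lemma \ref{negative}, and the bound on $\Lambda$ follows.

Now let $W$ be defective and canonical, and let $U$ be the span of $Z(W)$. By Corollary \ref{orth}, its dimension $v$ satisfies $0<v<r$, and
\[
r\hat h_W(U)=(r-v)\dim Z(W)+v\dim Z(W^\perp).
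\]
By \eqref{env1}, this is at most $r^3(2nc_0+r)/8$. We conclude using $r^2\leq|G|$ and Remark \ref{core}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{touch} and \ref{bounded}, the polygons $\NP_\rho$ and $\Pi_\rho$ coincide outside $\ell$ intervals of length at most $2c_1$. By \eqref{sandwich}, so do $\NP_\rho$ and $\NP_\rho^\mu$. Since $\ell\leq|G|$ and $\sum_\rho\dim\rho\leq|G|$, we can take $c(G)=2c_1|G|^2$. The abelian case is Corollary \ref{orth}.
\end{proof}

\begin{remark}
If $p\equiv1$ modulo the exponent of $G$, or if every element of $G$ is conjugate to its inverse, then $\sigma$ is constant on orbits and the $\Pi_\rho$ have slopes $0$ and $1$. The proof then shows that, on every component, the genus exceeds the generic $p$-rank by at most $c(G)$.
\end{remark}

\section{Coverings with many branch points of each type}\label{sec4}

In this section $p$ is odd. Let $W\subset H_\rho$ be a defective canonical subspace for a covering over a field $K$. We define its space of \emph{relations} by
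\[
R(W)=\{A\in\End(\rho)\otimes K:\ (Af,f')=0\text{ for all }f\in Z(W),\ f'\in Z(W^\perp)\},
\]
where the pairing takes its values in $K(Y)$. Its formation commutes with extension of $K$. For a generic covering it contains the identity, by Corollary \ref{orth}.

\begin{definition}
The \emph{profile} of $\gamma$ consists of the following invariants of the generic covering, for every $\rho$: the core; the cuts in it given by defective canonical subspaces $W$; and, for each such $W$, the dimensions of $R(W)$ and of the span of $Z(W)$ in $E_\rho$.
\end{definition}

By Proposition \ref{bounded}, the number of profiles is at most a constant $c_2$ depending only on $G$.

\subsection{A degeneration}\label{degen}

We write $\gamma\succ\gamma'$ if, up to braid moves, $\gamma$ is obtained from the monodromy datum $\gamma'$ by adjoining pairs $(g,g^{-1})$, every $g\neq1$ being used at least once. Assume this, and let $Y$ be the generic covering in $\HH(\gamma')$, over an algebraically closed field $K$.

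For each pair $(g,g^{-1})$ choose an unramified point $P\in Y(K)$, taking these points in distinct fibres. Let $e$ be the order of $g$, and let $X$ be a projective line with coordinate $w$, on which $g$ acts by $w\mapsto\zeta_ew$. We glue $\zeta_e^j\in X$ to $g^jP$ for all $j$, and we attach the other components of $G\times_{\langle g\rangle}X$ by translation. These rational curves will be called \emph{tails}.

The result is an admissible covering $Y_0$ in the closure of $\HH(\gamma)$. For a suitable choice of the points $P$, this is the usual description of colliding branch points. It then holds for all choices, since they form an irreducible family and the stack of admissible coverings is smooth. So $Y_0$ is the special fibre of an admissible covering $\Y$ over $K[[\tau]]$ whose generic fibre maps to the generic point of $\HH(\gamma)$.

Every canonical subspace $W$ for $Y$, other than $0$ and $H_\rho$, is obtained from $C$ by a sequence of operations $\Phi$ and $V^{-1}$. Let $\wt W$ be the subspace obtained by the same sequence on the generic fibre of $\Y$. The opposite operations produce $W^\perp$ and $\wt W^\perp$.

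\begin{lemma}\label{lift}
Assume that $\gamma$ and $\gamma'$ have the same profile. Then $\dim Z(\wt W)=\dim Z(W)$. Every element of $Z(W)$ is the restriction to $Y$ of a section of $\omega_{\Y}\otimes\rho$ lying in $Z(\wt W)$. If $W$ is defective, then $W$ and $\wt W$ give the same cut in the core.
\end{lemma}

\begin{proof}
Here $\omega_\Y$ is the relative dualizing sheaf. The complex $\O_\Y\to\omega_\Y$ has a Cartier isomorphism, as one checks on monomials at a node. So its $H^1$ gives free modules $\mathcal H_\rho$, with direct summands $\mathcal F_\rho$ and maps $\Phi,V$ as in Section \ref{sec2}, all compatible with base change.

The special fibre $H_0$ of $\mathcal H_\rho$ has a filtration $T\subset H'\subset H_0$. Here $T$ comes from the cohomology of the dual graph, and $H'$ is the kernel of the residues at the nodes. We have $H'/T=H_\rho(Y)$. The map $\Phi$ is bijective between the spaces $T$, and $V$ is bijective between the spaces $H_0/H'$. Both $T$ and $H_0/H'$ have the same dimension $\delta$. It follows that our sequence of operations produces on $H_0$ the preimage $W_0\subset H'$ of $W$. Moreover $Z(W_0)$ is $Z(W)$, extended by zero on the tails.

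Since the cores agree, the word of the generic fibre is that of $Y$ with $\delta$ zeros added on the left and $\delta$ ones on the right.

We show by induction on the sequence that $\wt W$ and $W_0$ are the two fibres of a direct summand $\mathcal W\subset\mathcal H_\rho$. This is true for $C$. If it holds at some stage, then $\dim\wt W=\dim W+\delta$, so Remark \ref{core} gives $\dim Z(\wt W)=\dim Z(W)=\dim Z(W_0)$. Hence $\mathcal W\to\mathcal H_\rho/\mathcal F_\rho$ has the same rank on both fibres. Its kernel and image are then direct summands compatible with base change, and so are $V^{-1}\mathcal W$ and $\Phi\mathcal W$. This completes the induction. The kernel provides the required sections.
\end{proof}

\subsection{Limits on the tails}

Let $g$ have order $e$. For $0\leq a<e$, let $\varepsilon_a\in k[\langle g\rangle]$ be the idempotent on which $g$ acts by $\zeta_e^a$. Writing $\lambda=a/e$, we put
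\[
\Omega_a=(1-\lambda)w^a+\lambda w^{a-e},\qquad\Omega_g=\sum_a\Omega_a\varepsilon_a,\qquad J_g=\sum_a\frac ae\Big(1-\frac ae\Big)\varepsilon_a .
\]
Let $*$ be the anti-involution of $k[G]$ which inverts the elements of $G$. Multiplying $\Omega_a$ by $\Omega_{e-a}$, we find
\begin{equation}\label{norm}
\Omega_g^*\Omega_g=1+(w^e+w^{-e}-2)J_g .
\end{equation}
Consider the tail $X$ attached at $P$ for the pair $(g,g^{-1})$. Let $uv=q$ be a formal equation of $\Y$ at $P$, where $u$ is a coordinate on $Y$ and $q\in\tau K[[\tau]]$.

\begin{lemma}\label{tail}
Let $\tilde s$ be an invariant section of $\omega_\Y\otimes\rho$ killed by a power of $V$, and let $s$ be its restriction to $Y$. Then $\tilde s/q$ is regular at the generic point of $X$, and
\[
(\tilde s/q)|_X=\rho(\Omega_g)\,s(P)\cdot\eta .
\]
Here $s(P)$ stands for $(s/du)(P)$, and $\eta$ is a non-zero rational form independent of $\tilde s$ and $\rho$.
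\end{lemma}

\begin{proof}
Expand $\tilde s=(b_0+\sum_{i\geq1}b_iu^i+\sum_{i\geq1}b_{-i}v^i)du/u$. The map $V$ preserves the constant term, so $b_0=0$, and
\[
\tilde s=-\Big(\sum_{i\geq1}b_iq^iv^{-i}+\sum_{i\geq1}b_{-i}v^i\Big)\frac{dv}v .
\]
The expansions at the other nodes of $X$ follow from $g^*\tilde s=\rho(g)\tilde s$.

Suppose that $\tilde s$ vanishes along $X$ to an order $n<{\rm ord}\,q$. Then $\tau^{-n}\tilde s$ restricts to a non-zero form without poles on $X=\P^1$, which is impossible. So $(\tilde s/q)|_X$ is defined. It is regular outside the nodes, and its polar part at $w=1$ is that of $s(P)\,d(1/v)$. Up to a non-zero constant, it is therefore equal to
\[
\sum_{j=0}^{e-1}\rho(g)^js(P)\,d\Big(\frac1{\zeta_e^{-j}w-1}\Big).
\]
We conclude with the identities
\[
\sum_{j=0}^{e-1}\frac{\zeta_e^{aj}}{\zeta_e^{-j}w-1}=\frac{ew^a}{w^e-1},\qquad d\Big(\frac{w^a}{w^e-1}\Big)=-\Omega_a\frac{ew^{e-1}dw}{(w^e-1)^2}.\qedhere
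\]
\end{proof}

We also need to know that the elements $J_g$ retain enough information modulo $p$.

\begin{lemma}\label{separate}
The element $g+g^{-1}$ lies in the unital subalgebra of $k[G]$ generated by the $J_{g^b}$, $b\geq1$.
\end{lemma}

\begin{proof}
Let $\|y\|$ be the distance from $y$ to $\Z$, and let $J(y)=\|y\|-\|y\|^2$. Then $J_{g^b}$ acts on $\varepsilon_a$ by $J(ab/e)$. It suffices to show that these functions of $a$ separate the pairs $\{\pm a\}$. So let $\lambda\neq\nu$ be $p$-integral rationals in $[0,1/2]$, and suppose that $J(b\lambda)\equiv J(b\nu)$ modulo $p$ for all $b$. As $4J(y)-J(2y)=2\|y\|$, we get $\|b\lambda\|\equiv\|b\nu\|$ for all $b$.

Replacing $\lambda,\nu$ by $\|2\lambda\|,\|2\nu\|$ preserves this property. It doubles their distance, unless $1/4$ lies strictly between them. So we may assume that $\lambda=1/4-y_1$ and $\nu=1/4+y_2$ with $0<y_i\leq1/4$. The cases $b=1,2$ give $y_1\equiv y_2\equiv0$.

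Let $b$ be the least odd integer with $b\max y_i>1/4$. Then $b\geq3$, so $b\max y_i\leq3/4$. The numbers $\|b\lambda\|,\|b\nu\|$ are, in some order, $\|1/4-y\|$ and $\|1/4+y'\|$, where $\{y,y'\}=\{by_1,by_2\}$. The first is congruent to $1/4$ if $y\leq1/4$, and to $-1/4$ otherwise. The second is congruent to $1/4$ if $y'\leq1/4$, and to $3/4$ otherwise. Since $\max(y,y')>1/4$, they are not congruent, a contradiction.
\end{proof}

\subsection{Data with the same profile}

In this subsection we assume that $\gamma\succ\gamma'$ have the same profile, and that $W\subset H_\rho$ is a defective canonical subspace for $Y$.

\begin{proposition}\label{sympl}
The representation $\rho$ is symplectic, and $Z(W)$ spans a line in $E_\rho$.
\end{proposition}

\begin{proof}
By Lemma \ref{lift}, the integral elements of $R(\wt W)$ reduce modulo $\tau$ to elements of $R(W)$. The two spaces have the same dimension, so every $A\in R(W)$ lifts to some $\wt A\in R(\wt W)$.

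Lift $s\in Z(W)$ and $s'\in Z(W^\perp)$ as in Lemma \ref{lift}. The lifts are killed by a power of $V$, as is every subspace obtained from $C$. Divide the identity $(\wt A\tilde s,\tilde s')=0$ by $q^2$ and restrict it to $X$. By Lemma \ref{tail},
\[
\big(\rho(\Omega_g^*)A\rho(\Omega_g)\,s(P),\,s'(P)\big)=0
\]
identically in $w$. The unramified point $P$ was arbitrary. Hence $R(W)$ is stable under $A\mapsto\rho(\Omega_g^*)A\rho(\Omega_g)$, for all $g\in G$ and $w\in k^\times$.

By \eqref{norm}, the space $R(W)\cap\rho(k[\langle g\rangle])$ is then stable under multiplication by each $\rho(J_{g^b})$. It contains the identity, so it contains $\rho(g+g^{-1})$ by Lemma \ref{separate}. Thus $R(W)$ contains $\rho(y+y^*)$ for every $y\in k[G]$.

If $\rho$ is not self-dual, these elements fill $\End(\rho)$, because $k[G]$ surjects onto $\End(\rho)\times\End(\rho^\vee)$. If $\rho$ is self-dual, they are all the self-adjoint endomorphisms. So, unless $\rho$ is symplectic, one of them has rank one. This is impossible. Indeed, by irreducibility every non-zero linear form on $\rho$ takes a non-zero $f\in E_\rho$ to a non-zero function, and the same holds for $\rho^\vee$. For $A$ of rank one, $(Af,f')$ is a product of two such functions.

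Hence $\rho$ is symplectic. After identifying $\rho^\vee$ with $\rho$, our relations include all alternating forms. So $f\wedge f'=0$ for all $f\in Z(W)$ and $f'\in Z(W^\perp)$, which gives the result.
\end{proof}

\begin{proposition}\label{dimone}
We have $\dim Z(W)=1$.
\end{proposition}

\begin{proof}
Suppose that $\dim Z(W)\geq2$. Since the profiles agree, $Z(\wt W)$ has dimension at least $2$ and spans a line $U$. The first inequality of Lemma \ref{hgap}, applied to $\gamma$, shows that $U=\Fr^*U_1$ is horizontal. So the ratios of the coordinates of an element of $Z(\wt W)$ are $p$-th powers.

Given $g$, take coordinates in an eigenbasis of $\rho(g)$. Lift a non-zero $s\in Z(W)$, having chosen $P$ so that no coordinate of $s$ vanishes at $P$. The ratios of the coordinates of the lift are then units at the generic point of $X$. So are their $p$-th roots, after a finite extension of $K[[\tau]]$. By Lemma \ref{tail},
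\begin{equation}\label{power}
\Omega_a/\Omega_{a'}\text{ is a $p$-th power whenever $\zeta_e^a,\zeta_e^{a'}$ are eigenvalues of }\rho(g).
\end{equation}

The eigenvalues of $\rho(g)$ are stable under inversion. For a power $Q$ of $p$, consider the following statement:
\begin{itemize}
\item[$(*_Q)$] for every $g$ and every eigenvalue $\zeta_e^a\neq1$ of $\rho(g)$, the function $\Omega_a/\Omega_{e-a}$ is a $Q$-th power.
\end{itemize}
We claim that it is false for $Q\geq5$. The function $\Omega_a/\Omega_{e-a}$ has simple zeros unless $a/e\equiv0,1$ or $1/2$ modulo $p$. In these three cases it equals, respectively,
\begin{equation}\label{monomials}
w^{2a},\qquad w^{2a-2e},\qquad w^{2a-e}.
\end{equation}
So $(*_Q)$ forces $a/e\equiv0,1$ or $1/2$ modulo $Q$. As $\rho(G)$ is not abelian, some $\rho(g)$ has an eigenvalue of order $n\geq3$. Taking powers of $g$, we get all of $1/n,\ldots,(n-1)/n$ as values of $a/e$. If $n\geq5$, they give at least four classes modulo $Q$. If $n=3$ or $4$, the value $1/n$ is not allowed. This proves the claim.

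By \eqref{power} we must have $p=3$, and it suffices to prove $(*_9)$. For $p=3$, the function $\Omega_a$ has simple zeros away from $0$ and $\infty$ if $a/e\equiv1/2$, and it is a monomial otherwise. So \eqref{power} shows that every $\rho(J_g)$ is scalar. By Lemma \ref{separate}, all self-adjoint endomorphisms of $\rho$ are scalar, which means that $r=2$. We distinguish two cases.

Assume first that $V$ kills $Z(W)$. Then $\dim Z(C)\geq2$. As $C^\perp=C$, the space $C$ is defective, and we may take $W=C=V^{-1}0$. Lemma \ref{step} gives $\beta(U_1)\geq2$, while $\beta(E_{\rho_1})=0$ by self-duality. If $U_1$ were not horizontal, its neighbours would be $0$ and $E_{\rho_1}$, and \eqref{betagap} would give $2\beta(U_1)\leq2$. So $U$ is a pull-back by $\Fr^2$, and the proof of \eqref{power} yields $(*_9)$.

Assume now that $Vs\neq0$ for some $s\in Z(W)$. Choose $P$ so that no coordinate of $s$ or of its image by the Cartier operator vanishes at $P$. After a finite extension of $K[[\tau]]$, we can write $V\tilde s=\tilde s_1^{(p)}$. The section $\tilde s$ is the product of a vector of cubes and a scalar form. Hence the ratios of its coordinates are the cubes of those of $\tilde s_1$. Apply Lemma \ref{tail} to both sections. It shows that $\Omega_a/\Omega_{e-a}$ is a constant times $(\Omega_{a_1}/\Omega_{e-a_1})^3$, where $3a_1\equiv a$ modulo $e$. For $p=3$, the function $\Omega_{a_1}/\Omega_{e-a_1}$ is always one of the monomials \eqref{monomials}, and this monomial is a cube. So $(*_9)$ holds again.
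\end{proof}

\subsection{The generic Newton polygon}

We need one more tool, taken from the proof of the Conway--Parker theorem \cite[Appendix]{fv}.

\begin{lemma}\label{braid}
If more than $|G|$ entries of a generating tuple are conjugate to $g$, then the tuple is braid equivalent to one of the form $(g,\a')$, where $\a'$ still generates $G$.
\end{lemma}

\begin{proof}
Let $e$ be the order of $g$. Its class has at most $|G|/e$ elements, so one of them occurs at least $e+1$ times. Move $e+1$ copies of it to the front. The first $e$ copies form a block with product $1$, and the other entries generate $G$. Such a block can pass any entry without changing it, and in doing so it can either stay the same or be conjugated by that entry. So it can be conjugated by any element of $G$, and turned into $(g,\ldots,g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $N_0(G)=(2c_2+1)|G|$. Removing one pair $(g,g^{-1})$ for each $g\neq1$ uses at most $2|G|$ entries from each class. So Lemma \ref{braid} gives monodromy data
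\[
\gamma=\gamma_0\succ\gamma_1\succ\cdots\succ\gamma_{c_2}.
\]
Two of them, say $\gamma_i\succ\gamma_j$, have the same profile. We apply Propositions \ref{sympl} and \ref{dimone} to each defective canonical subspace for $\gamma_j$ and to its orthogonal. By Remark \ref{core}, the cores of $\gamma_j$ are empty, except that they may equal $10$ for symplectic $\rho$. In that case the only interior cut is at $\sigma(\rho)=\frac12\dim H_\rho$. By Proposition \ref{touch}, the generic covering $Y$ in $\HH(\gamma_j)$ satisfies (O).

Finally, consider the family $\Y$ of \S\ref{degen} for $\gamma\succ\gamma_j$. The $p$-divisible group of its generic Jacobian has a $G$-stable filtration with three pieces \cite[Chapters II and III]{fc}. The outer ones are multiplicative and \'etale. The middle one comes from an abelian scheme deforming the Jacobian of $Y$. So the polygon $\NP_\rho$ of $\gamma$ is obtained by adding $\delta$ slopes $0$ and $\delta$ slopes $1$ to a polygon lying between the polygons $\Pi_\rho$ and $\NP_\rho$ of $\gamma_j$. Since $\delta$ is constant on the orbit, the polygon $\Pi_\rho$ of $\gamma$ is obtained from that of $\gamma_j$ by adding the same slopes. Hence the generic covering in $\HH(\gamma)$ satisfies (O), and Proposition \ref{crit} applies.
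\end{proof}

\section{Components without $\mu$-ordinary curves}\label{sec5}

Suppose that $\rho$ is not self-dual and that $\sigma$ is constant on its orbit. By the description of the $\mu$-ordinary polygon in the unitary case \cite{wed,moo}, the polygon $\NP^\mu_\rho=\Pi_\rho$ has slopes $0$ and $1$. A $\mu$-ordinary curve then has no non-zero regular exact differential in the parts of $H^0(\omega)$ belonging to the orbits of $\rho$ and $\rho^\vee$. We shall construct such differentials on generic coverings. By specialization, this rules out $\mu$-ordinary curves on the whole component.

\begin{proof}[Proof of Theorem \ref{main3} (i)]
Let $d=2p+1$, let $n\geq3$ be odd, and put $(\epsilon_1,\ldots,\epsilon_n)=(1,-1,0,\ldots,0)$. For generic $z_1,\ldots,z_n$, consider the Kummer covering of the $z$-line given by
\[
y_0=z^{3/d}\prod_{i=1}^n(z-z_i)^{1/2+\epsilon_i/d}(z+z_i)^{1/2}.
\]
Let $Y$ be its Galois closure over the line with coordinate $x=z^2$. It is branched at $0,\infty$ and the $z_i^2$, so up to a change of coordinate it is generic in its component. Its group $G$ is contained in $(\Z/2d\Z)\wr(\Z/2\Z)$, so the same group occurs for infinitely many $n$.

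Let $\rho$ be the two-dimensional representation induced by the character of $y_0$. Inertia at $z_1^2$ acts on it with eigenvalues $-1$ and $-\zeta_d^{\pm1}$. Hence $\rho$ is irreducible and not self-dual.

Let $y_t$ be obtained from $y_0$ by replacing each exponent $\lambda$ by the fractional part of $p^t\lambda$. The exponents at the points $\pm z_i$ always add up to $n$, and the exponent at $0$ is never zero. So the regular forms in the eigenspace of $1/y_t$ have the basis $z^{j-1}dz/y_t$, $1\leq j\leq n$. Thus $\sigma$ is constant on the orbit of $\rho$.

Now $y_0^p/y_1=z\prod_i(z^2-z_i^2)^{(p-1)/2}$ is an odd polynomial. Therefore the Cartier operator sends the $(n+1)/2$ forms $z^{j-1}dz/y_1$ with $j$ odd into the span of the $(n-1)/2$ forms $z^{j-1}dz/y_0$ with $j$ even. So it has a non-zero kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} (ii)]
Let $p=3$, and let $G_0\subset{\rm GL}_2(k)$ be the irreducible $2$-group generated by
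\[
a=\begin{pmatrix}\zeta_4&0\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $Y_\pm$ be the $G_0$-covering whose datum consists of four copies of $a^{\pm1}$ followed by $n\geq1$ copies of $(a,a^{-1},b,b^{-1})$. We take all the branch points independent and generic. Then $Y=Y_+\times_{\P^1}Y_-$ is a generic covering with group $G=G_0\times G_0$. The elements $a^{\pm1},b^{\pm1}$ of the two factors form a generating set $S$, and each of them occurs at least $n$ times in its datum.

Let $\rho$ be the external tensor square of the standard representation $\rho_0$. It is not self-dual, and its orbit is $\{\rho,\rho^\vee\}$. The contributions of the four extra copies of $a$ and of $a^{-1}$ to \eqref{CW} are exchanged by duality, so $\sigma(\rho)=\sigma(\rho^\vee)$.

Let $\mathcal S_\pm$ be the rank two bundle on $\P^1$ of equivariant $\rho_0$-valued functions on $Y_\pm$ with at most simple poles at the ramification points. The local exponents of its sections are $\{\pm1/4,0\}$ at the points with inertia $a^{\pm1}$, and $\{1/4,-1/4\}$ at the other branch points. Its degree is minus the sum of these exponents, so $\deg\mathcal S_\pm=\mp1$. Hence $\mathcal S_-$ contains $\O(1)$ and $\mathcal S_+$ contains $\O$.

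We obtain a non-zero $f\in E_\rho$ which vanishes above $x=\infty$, and whose only poles are simple poles at ramification points. All ramification indices are $4$, so $dx$ has triple zeros at these points, and it has double poles above $\infty$. Cubing the coordinates of $f$ and multiplying by $dx$ therefore gives a non-zero element of $F_{\rho^{(3)}}$, which is exact.
\end{proof}

\end{document}
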